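\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{times}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Toric varieties which are exponentially far from maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We construct $n$ dimensional projective toric varieties $X_n$ such that the mod $2$ Betti numbers of $X_n(\R)$ have sum $O(n^5)$, while those of $X_n(\C)$ have sum at least $2^{n+1}-O(n^4)$. We also prove a reverse Smith-Thom inequality: for every $n$ dimensional toric variety, the complex sum is at most $3^n$ times the real sum.
\end{abstract}

Suppose $X$ is a variety defined over the real numbers, with real points $X(\R)$ and complex points $X(\C)$. We write $b_i$ for mod $2$ Betti numbers, using homology with closed supports when $X$ is not compact, and we write $b$ for their sum. By the Smith-Thom inequality,
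$$b(X(\R))\leq b(X(\C)),$$
and $X$ is called \emph{maximal}, or an \emph{M-variety}, if the two sums agree. In this note we ask how far apart they can be when $X$ is a toric variety. Our toric varieties are normal and carry the standard real structure, as in [Ful].

Bihan, Franz, McCrory, and van Hamel [Bih] proved that toric varieties of dimension at most $3$ are maximal, and conjectured the same in all dimensions. Hower [How1] disproved this with a six dimensional projective variety, for which a computer calculation gives $b(X(\R))=84$ and $b(X(\C))\in\{86,88\}$. The question is studied further in [How2] for reflexive polytopes and in [Fra] for smooth varieties. The only quantitative information we know of in the literature comes from taking products of Hower's example. In dimension $n$ these have $b(X(\C))/b(X(\R))<1.008^n$, and they satisfy $b(X(\C))<b(X(\R))^{1.011}$. This leaves open whether the two sums are always polynomially related, and whether their ratio is bounded in each dimension. We show that the first answer is no and the second is yes.

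\begin{theorem}
\textup{(a)} For each $n\geq 4$ there is an $n$ dimensional projective toric variety $X_n$ such that, as $n\to\infty$,
$$\sum_i b_i(X_n(\R))=O(n^5)\qquad\text{and}\qquad \sum_j b_j(X_n(\C))\geq 2^{n+1}-O(n^4).$$
The second estimate holds even for rational Betti numbers.

\textup{(b)} Every toric variety $X$ of dimension $n$ satisfies
$$\sum_j b_j(X(\C))\leq \sum_i 3^i\, b_i(X(\R))\leq 3^n\sum_i b_i(X(\R)).$$
\end{theorem}

We begin with the example. Fix an even integer $m\geq 2$. For $x\in\R^m$ put $x_0=0$ and
$$g_j(x)=\max_{0\leq l\leq m}(x_l+jl),\qquad 1\leq j\leq 5 .$$
Let $W=\{w\in\R^3 \mid w_1+w_2+w_3=0\}$, with the lattice $W\cap\Z^3$. Let $P$ be the polyhedron of points $(w,z,x)\in W\times\R\times\R^m$ satisfying seven inequalities, which we label $0$, $i$, and $i'$ for $i=1,2,3$:
\begin{equation}\label{P}
\begin{aligned}
0&: & z&\geq g_1(x)+g_2(x)+g_3(x),\\
i&: & z+w_i+11m&\geq g_i(x)+g_4(x),\\
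i'&: & z-w_i+11m&\geq g_5(x).
\end{aligned}
\end{equation}
Set $\ell=(m+1)z-(x_1+\cdots+x_m)$ and
$$\Delta=P\cap\{\ell=h\},$$
where $h$ is an integer larger than the value of $\ell$ at every vertex of $P$. We will see that $\Delta$ is a rational polytope of dimension $m+2$. The variety $X_{m+2}$ is the toric variety of its normal fan.

The idea is that, up to a polynomial error, the homology attached to $P$ is the homology of a large torus tensored with that of a two dimensional torus relative to three circle subgroups. The three circles contain all four points of order dividing $2$, but they do not fill the torus. The relation among these circles was pointed out in [Bih, \S 6].

\medskip
We will treat the real and complex points together. For a lattice $M$, let $\Phi(M)$ denote either the group algebra or the exterior algebra
$$\Phi_\R(M)=\Z_2[\Hom(M,\Z_2)],\qquad \Phi_\C(M)=\textstyle\bigwedge^*\Hom(M,\Q).$$
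Each is a contravariant functor with $\Phi(M\oplus M')=\Phi(M)\otimes\Phi(M')$ and $\dim\Phi(\Z)=2$. For a nonempty face $F$ of a rational polyhedron $Q$, let $M_F$ be the lattice of integral vectors parallel to $F$. Orient the faces and define a chain complex $C(Q)$ by
$$C_p(Q)=\bigoplus_{\dim F=p}\Phi(M_F).$$
The component of the boundary from $F$ to a facet $F'$ of $F$ is the incidence number $[F:F']$ times the map induced by $M_{F'}\subset M_F$. For any finite dimensional complex $C$, we write $b(C)$ for the total dimension of its homology. In a short exact sequence of complexes, each $b$ is at most the sum of the other two.

Suppose $Q$ is a polytope with toric variety $X$. For $\Phi_\R$, the complex $C(Q)$ is the mod $2$ cellular chain complex of $X(\R)$ [Bih, \S 7]. For $\Phi_\C$, it is the $E^1$ term of the rational Leray spectral sequence of the moment map of $X(\C)$. This spectral sequence collapses at $E^2$, as Totaro observed; see [Tot] and [Bih, \S 5]. Thus
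\begin{equation}\label{betti}
b(C(Q))=\begin{cases} b(X(\R)) & \text{for }\Phi_\R,\\ \dim H_*(X(\C);\Q) & \text{for }\Phi_\C.\end{cases}
\end{equation}

Next we describe the fibers of $P$ over $\R^m$. Put $g(x)=\max_{0\leq l\leq m} x_l$, so that $0\leq g\leq g_j\leq g+5m$. Fix $x$ and $z=g_1+g_2+g_3+s$ with $s\geq0$. The other six inequalities read $-\alpha_i\leq w_i\leq\beta$, where $\alpha_i=11m+z-g_i-g_4$ and $\beta=11m+z-g_5$. For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{align*}
\alpha_i+\alpha_k-\beta&=11m+s+g_j+g_5-2g_4>0,\\
2\beta-\alpha_i&=11m+s+g_1+g_2+g_3+g_i+g_4-2g_5>0,
\end{align*}
and hence also $\alpha_i+\beta>0$. So at the point $(w_i,w_j,w_k)=(-\alpha_i,\beta,\alpha_i-\beta)$ the inequalities $i$ and $j'$ are equalities and the other four are strict. These six points are therefore the vertices of a hexagon. Hence every fiber of $P$ has the face structure of the product of a hexagon and a ray. The sets of equalities which occur in a fiber are exactly the subsets of the six sets $\{0,i,j'\}$ with $i\neq j$. Note that the corresponding linear forms $z$, $z+w_i$, $z-w_j$ are a basis of the dual lattice of $W\times\R$.

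More generally, consider a polyhedron $Q\subset\R^d\times\R^m$ given by finitely many inequalities
\begin{equation}\label{Q}
\nu_a(y)+\kappa_a\geq\sum_{j\in\rho(a)}g_j(x),
\end{equation}
with integral linear forms $\nu_a$, integers $\kappa_a$, and nonempty sets $\rho(a)\subset\{1,\ldots,5\}$. We assume that the collection $\Sigma$ of sets of equalities occurring in the fiber over $x$ does not depend on $x$. We also assume that for each $\sigma\in\Sigma$ the forms $\nu_a$, $a\in\sigma$, are part of a lattice basis. We have just checked this for $P$, with $d=3$. Put $\rho(\sigma)=\bigcup_{a\in\sigma}\rho(a)$.

Let $J_j(x)$ be the set of indices $l$ at which the maximum defining $g_j(x)$ is attained. Adding the two inequalities which compare $l$ and $l'$ gives
\begin{equation}\label{mono}
j<j',\quad l\in J_j(x),\quad l'\in J_{j'}(x)\quad\Longrightarrow\quad l\leq l'.
\end{equation}
For $\rho\subset\{1,\ldots,5\}$, let $\mathcal{S}_\rho$ be the polyhedral subdivision of $\R^m$ into the relatively open cells $c$ on which all the sets $J_j$, $j\in\rho$, are constant. The lattice $M_c$ parallel to $c$ consists of the $x\in\Z^m$ for which $x_l$ is constant on each of these sets $J_j(c)$.

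Each inequality \eqref{Q} is a system of linear inequalities, one for each choice of indices $(l_j)_{j\in\rho(a)}$. Such a linear inequality is an equality exactly when \eqref{Q} is an equality and $l_j\in J_j(x)$ for all $j\in\rho(a)$. It follows that the faces of $Q$ are indexed by the pairs $(\sigma,c)$ with $\sigma\in\Sigma$ and $c\in\mathcal{S}_{\rho(\sigma)}$. The face $(\sigma,c)$ has dimension $d-|\sigma|+\dim c$, and
$$M_{(\sigma,c)}=\Big\{(y,x)\in\Z^d\times M_c \;\Big|\; \nu_a(y)=\sum_{j\in\rho(a)}x_{l_j}\text{ for }a\in\sigma\Big\}$$
for any choice of $l_j\in J_j(c)$. It contains $(\sigma',c')$ exactly when $\sigma\subset\sigma'$ and $c'\subset\bar c$.

Orient the spaces $\bigcap_{a\in\sigma}\ker\nu_a$ and the cells $c$, using the standard orientation for cells of dimension $m$. Give $(\sigma,c)$ the product orientation. Then the incidence number of $(\sigma,c)$ and $(\sigma,c')$ is $(-1)^{d-|\sigma|}[c:c']$. If $c'\subset c$ both have dimension $m$, the incidence number of $(\sigma,c)$ and $(\sigma',c')$ is the incidence number $[\sigma:\sigma']$ in the fiber.

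We approximate $C(Q)$ by a simpler complex, in which the slope of each $g_j$ is replaced by an independent variable $u_j$. The construction is a chain level relative of the spaces of Kato and Nakayama [Kat]. Define
$$\widehat M_\sigma=\Big\{(y,x,u)\in\Z^d\times\Z^m\times\Z^{\rho(\sigma)}\;\Big|\;\nu_a(y)=\sum_{j\in\rho(a)}u_j\text{ for }a\in\sigma\Big\}.$$
For $\sigma\subset\sigma'$, forgetting the extra coordinates gives a map $\widehat M_{\sigma'}\to\widehat M_\sigma$. Let $\widehat C(Q)$ be the complex with $\Phi(\widehat M_\sigma)$ in degree $d-|\sigma|+m$, whose boundary is given by these maps and the signs $[\sigma:\sigma']$.

The maps $M_{(\sigma,c)}\to\widehat M_\sigma$ given by $u_j=x_{l_j}$ do not depend on the choice of the $l_j$, and they are compatible with inclusions of faces. Applying $\Phi$ and summing over the cells $c$ of dimension $m$, we obtain
$$\varphi:\widehat C(Q)\longrightarrow C(Q).$$
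This is a chain map. Indeed, each $(m-1)$-cell of $\mathcal S_{\rho(\sigma)}$ lies on two $m$-cells, whose contributions cancel, and each $m$-cell of $\mathcal S_{\rho(\sigma')}$ lies in exactly one $m$-cell of $\mathcal S_{\rho(\sigma)}$.

Filter the mapping cone of $\varphi$ by $|\sigma|$. Taking the $\nu_a$, $a\in\sigma$, as part of a coordinate system and writing $\rho=\rho(\sigma)$, we have
$$\widehat M_\sigma\cong\Z^{d-|\sigma|}\oplus\Z^m\oplus\Z^\rho,\qquad M_{(\sigma,c)}\cong\Z^{d-|\sigma|}\oplus M_c .$$
So, up to a shift and signs, the graded piece belonging to $\sigma$ is a sum of $2^{d-|\sigma|}$ copies of the complex
$$K_\rho:\quad \Phi(\Z^m\oplus\Z^\rho)\to\bigoplus_{\dim c=m}\Phi(M_c)\to\bigoplus_{\dim c=m-1}\Phi(M_c)\to\cdots,$$
where $c$ runs over $\mathcal S_\rho$. The complex $K_\rho$ depends only on $\rho$ and $m$, and $K_\emptyset$ is acyclic.

\begin{lemma}\label{small}
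If $|\rho|=r\geq1$, then $b(K_\rho)=O(m^{r-1})$.
\end{lemma}

\begin{proof}
Consider the polyhedron
$$Z=\{(y,x)\in\R^\rho\times\R^m\mid y_j\geq g_j(x)\text{ for }j\in\rho\}.$$
It is dual to the staircase triangulation of a product of two simplices, and is familiar from tropical convexity [Dev]. Its linear inequalities $y_j-x_l\geq jl$ are indexed by $\rho\times\{0,\ldots,m\}$, and their normals span the dual space, so $Z$ has a vertex. By \eqref{mono}, the equalities at any point form a chain in the product order. At a vertex there are at least $r+m$ equalities, so the chain is maximal. A maximal chain is a spanning tree of the complete bipartite graph on $\rho$ and $\{0,\ldots,m\}$, and hence its forms $y_j-x_l$ are a lattice basis. Thus the primitive edge vectors at each vertex of $Z$ are a lattice basis, and $Z$ has at most $\binom{m+r-1}{r-1}$ vertices.

Choose a linear function which is proper and bounded below on $Z$ and separates the vertices. Filter $C(Z)$ by the lowest vertex of a face. The faces with a given lowest vertex correspond to the subsets of the set of upward edges there. They contribute a tensor power of the complex $\Phi(\Z)\to\Phi(0)$, which has one dimensional homology. Therefore $b(C(Z))\leq\binom{m+r-1}{r-1}$.

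The polyhedron $Z$ has the form \eqref{Q}, where $\Sigma$ consists of all subsets of $\rho$ and $\rho(\sigma)=\sigma$. All the maps $\widehat M_{\sigma'}\to\widehat M_\sigma$ are isomorphisms, because $u_j=y_j$. So $\widehat C(Z)$ computes the homology with closed supports of an orthant with constant coefficients, which is zero. Hence the cone of $\varphi$ has the same homology as $C(Z)$. This cone contains $K_\rho$ as the subcomplex belonging to $\sigma=\rho$, and we obtain
$$b(K_\rho)\leq\binom{m+r-1}{r-1}+\sum_{\sigma\subsetneq\rho}2^{r-|\sigma|}\,b(K_\sigma).$$
The lemma follows by induction on $r$.
\end{proof}

For the polyhedron $P$, the collection $\Sigma$ does not depend on $m$ and $|\rho(\sigma)|\leq5$. So Lemma \ref{small}, applied to the graded pieces of the cone of $\varphi$, gives
\begin{equation}\label{approx}
b(C(P))=b(\widehat C(P))+O(m^4).
\end{equation}
The difference between the real and complex points appears in the next calculation.

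\begin{lemma}\label{model}
For $\Phi_\R$ we have $b(\widehat C(P))=0$. For $\Phi_\C$ we have $b(\widehat C(P))=2^{m+4}$.
\end{lemma}

\begin{proof}
Each $\sigma\in\Sigma$ contains at most one of the labels $1,2,3$ and at most one of $1',2',3'$. The equations defining $\widehat M_\sigma$ are
$$z=u_1+u_2+u_3,\qquad z+w_i=u_i+u_4,\qquad z-w_j=u_5,$$
for $0\in\sigma$, $i\in\sigma$, and $j'\in\sigma$ respectively. The last two, when present, serve only to eliminate $u_4$ and $u_5$. Put $v_1=u_1$, $v_2=u_2$, and $v_3=u_3-z$, and let $L\cong\Z^{m+3}$ be the lattice of the points $(w,z,x)$. Then $\widehat M_\sigma=L\oplus A_\sigma$, where
$$A_\sigma=\begin{cases}
A:=\{v\in\Z^3\mid v_1+v_2+v_3=0\} & \text{if }0\in\sigma,\\
\Z,\text{ with coordinate }v_i & \text{if }0\notin\sigma\text{ and }i\in\sigma,\\
0 & \text{otherwise.}\end{cases}$$
The maps between these lattices are the identity on $L$ and coordinate projections on the $A_\sigma$. Thus $\widehat C(P)=\Phi(L)\otimes D$, where $D$ is the complex with terms $\Phi(A_\sigma)$.

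There is a natural splitting $\Phi(M)=\Phi(0)\oplus\widetilde\Phi(M)$, where $\widetilde\Phi(M)$ is the augmentation ideal. The summand of $D$ given by $\Phi(0)$ computes the homology with closed supports of the product of a hexagon and a ray, which is zero.

In the other summand, the terms with $0\in\sigma$ form a subcomplex. It is the chain complex of the hexagon with coefficients in $\widetilde\Phi(A)$, so its homology is $\widetilde\Phi(A)$, represented at any vertex. The quotient is a direct sum over $i=1,2,3$ of complexes $\widetilde\Phi(\Z)\to\widetilde\Phi(\Z)^2$, coming from the side $\{i\}$ and its two unbounded edges $\{i,j'\}$. Each of these has homology $\widetilde\Phi(\Z)$, represented on one unbounded edge. The boundary of that edge is the vertex $\{0,i,j'\}$. So the connecting homomorphism is, up to signs, the map
\begin{equation}\label{three}
\widetilde\Phi(\Z)\oplus\widetilde\Phi(\Z)\oplus\widetilde\Phi(\Z)\longrightarrow\widetilde\Phi(A)
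\end{equation}
induced by $v_1,v_2,v_3:A\to\Z$. Both sides have dimension $3$.

Modulo $2$, the $v_i$ are the three nonzero elements of $\Hom(A,\Z_2)$. The elements $[0]+[v_i]$ are a basis of $\widetilde\Phi_\R(A)$, so \eqref{three} is an isomorphism for $\Phi_\R$, and $b(D)=0$. For $\Phi_\C$, the image of \eqref{three} is the two dimensional space $\bigwedge^1\Hom(A,\Q)$. The kernel and cokernel each have dimension $1$, so $b(D)=2$. Since $\dim\Phi(L)=2^{m+3}$, the lemma follows.
\end{proof}

To pass from $P$ to $\Delta$ we need two facts about the faces of $P$.

\begin{lemma}\label{faces}
\textup{(i)} The polyhedron $P$ has $O(m^4)$ bounded faces, each of dimension at most $7$.

\textup{(ii)} The recession cone of $P$ is generated by integral vectors on which $\ell$ is positive and odd.
\end{lemma}

\begin{proof}
If the face $(\sigma,c)$ is bounded, then so is $c$. This forces the sets $J_j(c)$, $j\in\rho(\sigma)$, to cover $\{0,\ldots,m\}$. For if $l\geq1$ is missed we may decrease $x_l$ indefinitely, and if $0$ is missed we may add any positive constant to $x_1,\ldots,x_m$. By \eqref{mono}, the $J_j(c)$ are then successive intervals, and each begins at the end of the previous one or at the next integer. There are at most $(2m+2)^4$ such sequences for each $\sigma$. Moreover $\dim c\leq4$, since a vector of $M_c$ is constant on each of at most five intervals and has $x_0=0$. This proves (i).

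The recession cone is given by $z\geq3g$, $z+w_i\geq2g$, and $z-w_i\geq g$, where $g=g(x)$. Write $z=3g+s$ with $s\geq0$. The conditions on $w$ become $-(s+g)\leq w_i\leq s+2g$. They say that $w$ is in the convex hull of the permutations of
$$(-s-g,\ s+2g,\ -g)=s(-1,1,0)+g(-1,2,-1).$$
Also $x=g\cdot(1,\ldots,1)-\sum_{l=1}^m(g-x_l)e_l$, where $g-x_l\geq 0$. So the cone is generated by the vectors
$$\big((-1,1,0),\,1,\,0\big),\qquad\big((-1,2,-1),\,3,\,(1,\ldots,1)\big),\qquad(0,\,0,\,-e_l)$$
and those obtained by permuting the coordinates of $w$, all of which belong to it. The values of $\ell$ on them are $m+1$, $2m+3$, and $1$. These are odd because $m$ is even.
\end{proof}

Let $C^u$ be the quotient of $C(P)$ by the subcomplex of bounded faces. By Lemma \ref{faces}(i) this subcomplex has dimension $O(m^4)$. So \eqref{approx} and Lemma \ref{model} give
\begin{equation}\label{unb}
b(C^u)=\begin{cases}O(m^4)&\text{for }\Phi_\R,\\ 2^{m+4}+O(m^4)&\text{for }\Phi_\C.\end{cases}
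\end{equation}

By Lemma \ref{faces}(ii), the slice $\Delta$ is a polytope of dimension $m+2$. Its faces are the sets $F\cap\Delta$ for the unbounded faces $F$ of $P$, and we may orient them so that the incidence numbers agree with those of $P$. We have $M_{F\cap\Delta}=M_F\cap\ker\ell$. The recession cone of $F$ is a nonzero face of that of $P$, so it contains one of the generators above. Hence $\ell$ is nonzero on $M_F$, even modulo $2$.

Let $\theta$ be multiplication by $[0]+[\ell]$ on $\Phi_\R(M_F)$, or by $\ell$ on $\Phi_\C(M_F)$. The kernel and the image of $\theta$ both equal the kernel of the surjection $\Phi(M_F)\to\Phi(M_{F\cap\Delta})$, and $\theta$ commutes with the boundary. We therefore have an exact sequence of complexes
$$0\longrightarrow C_p(\Delta)\longrightarrow C^u_{p+1}\longrightarrow C_p(\Delta)\longrightarrow0 .$$
It gives $b(C^u)\leq2\,b(C(\Delta))$. Its long exact sequence also gives
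$$\dim H_p(C(\Delta))\leq\dim H_{p-1}(C(\Delta))+\dim H_{p+1}(C^u),$$
so that $\dim H_p(C(\Delta))\leq b(C^u)$ for every $p$. Thus
$$\tfrac12\,b(C^u)\leq b(C(\Delta))\leq(m+3)\,b(C^u).$$
With $n=m+2$, we conclude from \eqref{betti} and \eqref{unb} that
$$b(X_n(\R))=O(n^5),\qquad \dim H_*(X_n(\C);\Q)\geq2^{n+1}-O(n^4).$$
Mod $2$ Betti numbers are at least as large as rational ones, so this proves (a) for even $n$. For odd $n$ take $X_n=X_{n-1}\times\mathbb{P}^1$, which doubles both sums.

\medskip
We turn to part (b). Let $X$ be given by a fan in a lattice $N$ of rank $n$, with $f_k$ cones of dimension $k$. The orbit of such a cone is $(\C^*)^{n-k}$, so the long exact sequences of the orbit filtration give
\begin{equation}\label{cells}
b(X(\C))\leq\sum_k2^{n-k}f_k .
\end{equation}
Put $V=N/2N$. For a cone $\tau$, let $V_\tau\subset V$ be the image of the lattice points in the span of $\tau$, so that $\dim V_\tau=\dim\tau$. We index the cellular chain complex of $X(\R)$ with closed supports [Bih, \S 7] by codimension. It is then a cochain complex $B$ of $\Z_2[V]$-modules with
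$$B^k=\bigoplus_{\dim\tau=k}\Z_2[V/V_\tau],\qquad\dim H^k(B)=b_{n-k}(X(\R)).$$
Its hypercohomology $\mathbb H^*(V;B)$ is a graded module over $S=H^*(V;\Z_2)=\Sym(V^*)$. We compute its Poincar\'e series by the splitting argument for orbit filtrations due to Duflot [Duf] and to Allday, Franz, and Puppe [All1], [All2].

By Shapiro's lemma, $H^*(V;\Z_2[V/V_\tau])$ is the quotient $S_\tau=\Sym(V_\tau^*)$ of $S$. If $\dim\tau<\dim\tau'$, some linear form vanishes on $V_\tau$ but not on $V_{\tau'}$. It acts by zero on $S_\tau$ and injectively on $S_{\tau'}$, so every $S$-linear map $S_\tau\to S_{\tau'}$ is zero.

We claim that $\mathbb H^*(V;B^{\geq k})$ has a finite filtration whose quotients are the modules $S_\tau$ with $\dim\tau\geq k$, each generated in degree $\dim\tau$. This is clear for $k>n$. If it holds for $k+1$, then the connecting homomorphism from $H^*(V;B^k)$ to $\mathbb H^*(V;B^{\geq k+1})$ vanishes by the previous paragraph, and the claim follows for $k$. Hence $\mathbb H^*(V;B)$ has Poincar\'e series $\sum_kf_kt^k/(1-t)^k$.

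On the other hand, there is a spectral sequence $H^i(V;H^k(B))\Rightarrow\mathbb H^{i+k}(V;B)$. Since $V$ is a $2$-group, all composition factors of $H^k(B)$ are trivial. So $\dim H^i(V;H^k(B))\leq\dim S_i\cdot\dim H^k(B)$, and for $0<t<1$ we obtain
\begin{equation}\label{series}
\sum_kf_k\Big(\frac{t}{1-t}\Big)^k\leq\frac{1}{(1-t)^n}\sum_ib_i(X(\R))\,t^{n-i}.
\end{equation}
Setting $t=1/3$ and multiplying by $2^n$ gives $\sum_k2^{n-k}f_k\leq\sum_i3^ib_i(X(\R))$. Together with \eqref{cells}, this proves (b) and completes the proof of the theorem.

\medskip
Letting $t\to1$ in \eqref{series} gives $f_n\leq b(X(\R))$. A projective $X$ has $f_n\geq n+1$, so by (b) its complex Betti sum is bounded in terms of $e=b(X(\R))$ alone:
$$b(X(\C))\leq e\cdot3^{e-1}.$$
The varieties $X_n$ show that no polynomial in $e$, and indeed no function of the form $\exp(o(e^{1/5}))$, can replace the right side.

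Finally, let $c_n$ be the supremum of $b(X(\C))/b(X(\R))$ over all $n$ dimensional toric varieties, or over the projective ones. Products give $c_{n+n'}\geq c_nc_{n'}$, so $c_n^{1/n}$ has a limit, and the theorem shows that
$$2\leq\lim_{n\to\infty}c_n^{1/n}\leq3 .$$
We have not determined the value of this limit.

\end{document}
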